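# Constraint satisfaction problems with isolated solutions can be easy almost up to the satisfiability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study algorithms for the random locked occupation problems of Zdeborová and Mézard, whose solutions become isolated above a clustering transition. For an NP-complete locked problem of large arity $K$, we prove that a polynomial-time algorithm finds solutions up to average degree $K-\log K-2$. Solutions are isolated from degree $(1+o(1))\log K$ on, and none exist above $K$. For almost every locked problem of large arity, the same method works up to $4.8$ times the clustering threshold. On regular graphs of large arity it enters the clustered phase whenever two allowed occupation numbers differ by two. The main tool shows that any efficiently computable partial assignment satisfying a strict Hall condition leads to an exact solution.

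## I. Introduction

Random constraint satisfaction problems are a standard setting in which to ask why search is difficult. A common answer is geometric: algorithms should fail once the solutions split into distant, frozen clusters. The locked problems [1] test this answer in its simplest form, since their clusters are single points. Zdeborová and Mézard computed their phase diagram by the cavity method. On the basis of experiments, they proposed that the easy phase ends at the clustering transition.

Later work treated planted instances [2], exponential-time solvers [3], and some satisfiability thresholds on regular graphs [4]. For the binary perceptron, stable algorithms provably cannot find isolated solutions reliably [5]. The familiar exception to the geometric picture is XOR-SAT, which is solved by Gaussian elimination; see [6] for a recent discussion.

The closest earlier work is by Higuchi and Mézard [7]. They proposed fixing variables until all constraints become linear, and then using Gaussian elimination. Their experiments entered the clustered phase of three problems with $K\le6$. For 1-or-3-in-5 SAT they reached average degree about $4$, between the clustering value $3.07$ and the satisfiability value $4.72$. They gave no proof, and left open how far the strategy can go.

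We use their idea of linearization, with different rules for fixing variables. The results are of two kinds.

(a) **Almost the whole clustered phase can be easy.** For an NP-complete family, the unsolved part is an $O(\log K/K)$ fraction of that phase (Theorem 8).

(b) **Most locked problems have an easy clustered region.** Its guaranteed extent is given by the longest alternating part of the constraint word (Theorems 9 and 10).

To our knowledge these are the first proofs that an NP-complete locked problem is solvable in polynomial time in its clustered phase. The difficulty is to show that the final linear system is consistent. Rank theorems for sparse random matrices [8] do not apply, because the fixed variables are chosen after seeing the graph.

Section II gives the definitions, and Section III reduces the search to a Hall condition. Section IV states the resulting phase diagram. Section V gives the algorithms that meet the condition, and Section VI concludes.

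## II. Definitions

### A. Locked problems and their windows

There are $N$ variables $s_i\in\{0,1\}$ and $M$ constraints, each on $K$ distinct variables. A word $A=A_0\dots A_K$ is given, with $A_0=A_K=0$. A constraint containing $r$ ones is satisfied when $A_r=1$. The problem is *locked* if $A$ has no two adjacent ones and all variable degrees $l_i$ are at least two.

A *window* of even width $W\ge4$ is a subword $A_\alpha\dots A_{\alpha+W}=0101\dots010$. A locked word has a window exactly when it contains $101$. Put $\beta=K-W-\alpha$. A constraint is satisfied whenever it has

$$\text{at least }\alpha\text{ ones},\qquad \text{at least }\beta\text{ zeros},\qquad \text{sum}\equiv\alpha+1\pmod 2. \tag{1}$$

A *partial assignment* $\sigma$ fixes some variables and leaves the others free. Suppose constraint $a$ has $n_1(a)$ fixed ones, $n_0(a)$ fixed zeros and $f_a$ free variables. Its *demand* is
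$$d_a=1+(\alpha-n_1(a))_++(\beta-n_0(a))_+ .$$
This counts its parity equation and the values it still lacks. We have

$$f_a-d_a+1=K-\max(\alpha,n_1(a))-\max(\beta,n_0(a))\le W. \tag{2}$$

For a set $T$ of constraints, let $\partial T$ be the set of its variables and $\partial_*T$ the set of its free variables.

**Definition.** A partial assignment is *$\varepsilon$-expanding* if

$$|\partial_*T|\ge\sum_{a\in T}d_a+\varepsilon|T|\qquad\text{for all }T, \tag{3}$$

and if, unless all degrees are even, at least $\varepsilon M$ free variables have odd degree.

In particular, $f_a\ge d_a+1$ for every $a$.

### B. Random ensembles

We use the two ensembles of [1].

- **Regular:** all degrees equal $L\ge3$. If $L$ is even we take $M$ even, which is necessary when all allowed sums are odd. Here the odd-degree requirement follows from (3).
- **Truncated Poissonian:** the degrees are independent $\mathrm{Po}(c)$ variables conditioned to be at least two, with sum divisible by $K$. Their mean satisfies $c\le\bar l\le c+2$. The degree at the end of a random edge is stochastically at most $2+\mathrm{Po}(c)$, and it equals two with probability $q_2=c/(e^c-1)$.

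Given the degrees, the factor graph is uniform. We generate it by pairing the $E=KM$ *slots* of the constraints with the $E$ half-edges of the variables. The pairing is simple with probability bounded away from zero, so statements that hold with high probability (whp) transfer to the ensemble.

All parameters stay fixed as $N\to\infty$. An ensemble is *easy* if a randomized polynomial-time algorithm finds a solution whp. Logarithms are natural, $h$ is the binary entropy, and $t=|T|/M$.

## III. The solution of expanding instances

### A. Small sets of constraints

Put $\mathrm{ex}(T)=K|T|-|\partial T|$. A variable with $j\ge1$ edges into $T$ contributes $j-1$ to this quantity. The following is a standard expansion estimate.

**Lemma 1.** *For each $0<\eta<1$ there is $\delta>0$ such that whp $\mathrm{ex}(T)\le(1+\eta)|T|$ whenever $|T|\le\delta M$. If $K$ is large, $\bar l\le K$ and $\eta=1/2$, one can take $\delta=K^{-10}$.*

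*Proof.* The $s=K|T|$ slots of $T$ meet a uniform set of half-edges. For $x>0$ and $0<y\le1$, Markov's inequality applied to $y^{|\partial T|}$ gives

$$\Pr(|\partial T|\le z)\le\binom Es^{-1}x^{-s}y^{-z}\prod_i\Big[1+y\big((1+x)^{l_i}-1\big)\Big]. \tag{4}$$

Let $g=E^{-1}\sum_i((1+x)^{l_i}-1)$, $\lambda=K-1-\eta$ and $y=\lambda t/(Kg)$. We use $\binom Mk\le(eM/k)^k$ and

$$\binom Es^{-1}\le e\sqrt s\,\Big(\frac{s}{e(E-s)}\Big)^s. \tag{5}$$

The expected number of sets of size $k=tM$ with $|\partial T|\le\lambda k$ is then at most
$$e\sqrt{Kk}\,\Big[(t/e)^{\eta}(1-t)^{-K}x^{-K}(Kg/\lambda)^{\lambda}\Big]^k .$$
For $x=1$ the bracket is $O(t^\eta)$, so the sum over $k\le\delta M$ tends to zero if $\delta$ is small.

For the second claim take $x=K^{-2}$. Whp $x\le g\le x(1+3/K)$, and the bracket is at most an absolute constant times $K^3\sqrt t$. ∎

### B. The elimination algorithm

**Theorem 2.** *Suppose that, for some fixed $\varepsilon>0$, a randomized polynomial-time procedure whp returns an $\varepsilon$-expanding partial assignment. Then the ensemble is easy.*

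Nothing is assumed about how the procedure depends on the graph.

Fix a finite field $\mathbb F$ of characteristic two, with distinct elements $\theta_1,\dots,\theta_K$. For a graph $G$ and a partial assignment $\sigma$, define a matrix $H(G,\sigma)$ whose columns are the free variables. Constraint $a$ contributes rows $(a,k)$ for $0\le k<d_a$. Row $(a,k)$ has entry $\theta_j^k$ at the variable in slot $j$ of $a$, if that variable is free, and zeros elsewhere.

The rows with $k=0$ are the parity checks. The others are placeholders for values still to be fixed. This is the algebraic form of Rado's independent transversals [9].

**Switch-and-Eliminate**$(G,m)$

1. Choose $m$ pairs of independent uniform slots. Exchange the two half-edges in each pair to obtain $G'$. If a slot repeats or the result is not simple, put $G'=G$.
2. Run the given procedure on $G'$, obtaining $\sigma$.
3. Form $H(G,\sigma)$ on the original graph. If all degrees are even, omit one parity row. Stop if the rows are dependent.
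4. Replace each row $(a,k)$ with $k\ge1$, in turn, by the unit vector of a free variable of $a$, keeping the rows independent.
5. Give the $d_a-1$ variables selected for $a$ the values that $a$ lacks. Solve the parity equations in (1).

Step 4 is always possible. The old row lies outside the span of the other rows, and it is a combination of the available unit vectors. Hence one of those vectors also lies outside that span.

The final rows have entries $0,1$ and are independent over $\mathbb F$, hence over $\mathrm{GF}(2)$. So the selected variables are distinct, and step 5 has a solution. An omitted parity equation follows from the others, because $M$ and $\sum_il_is_i$ are then even. By (1), all constraints are satisfied.

It remains to show that step 3 rarely stops.

### C. A uniform bound on dependencies

In this subsection the graph is random, $\sigma$ is any $\varepsilon$-expanding assignment with $\varepsilon<1$, and $\delta$ comes from Lemma 1 with $\eta=\varepsilon/2$.

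A combination of rows of $H$ is a family $P=(P_a)$ of polynomials with $\deg P_a<d_a$. We call it a *labelling*. It puts the label $P_a(\theta_j)$ on free slot $j$ of $a$, and its *support* is $\{a:P_a\ne0\}$. It is *balanced* at a free variable if the labels on the edges of that variable sum to zero. The labellings balanced everywhere form the left kernel $\mathcal K$ of $H$.

**Lemma 3.** *Whp, if a labelling is balanced outside a set $B$ of variables and its support $T$ has size at most $\delta M$, then $|T|\le2|B|/\varepsilon$.*

*Proof.* At most $\sum_{a\in T}(d_a-1)$ free slots of $T$ have label zero. A free variable outside $B$ with exactly one edge into $T$ must use such a slot. By (3), at least $(1+\varepsilon)|T|-|B|$ variables therefore have two or more edges into $T$. Their number is at most $\mathrm{ex}(T)\le(1+\varepsilon/2)|T|$. ∎

For large supports we count several labellings at once by their joint frequencies, as in the study of sparse codes [10]. The gain grows with their number, and eventually pays for a union bound over all $\sigma$.

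**Lemma 4.** *There is a constant $J$ for which the following holds whp, simultaneously for all $\varepsilon$-expanding $\sigma$ and all $|B|\le\sqrt N$. Every $J$-dimensional space of labellings balanced outside $B$ has a nonzero member with support of size at most $\delta M$.*

*Proof.* Take a basis of a space contradicting the claim. It gives every free edge a label in $\mathbb F^J$. Give all other edges one extra symbol. Let $\pi$ be the empirical distribution of these labels over the $E$ edges, and put $\psi=-\log\pi$. On every edge, $0\le\psi\le\log E$.

At constraint $a$, mark $d_a$ free slots with smallest $\psi$. By interpolation, their labels determine the other labels at $a$. At each free variable outside $B$, mark one half-edge with largest $\psi$. Its label is determined by the others at that variable.

Let $\Psi_c$, $\Psi_v$ and $\Psi_u$ be the sums of $\psi$ over marked slots, marked half-edges and unmarked free half-edges, respectively. We claim that

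$$\Psi_v-\Psi_c\ge\Gamma:=\varepsilon\delta M\log J-\sqrt N\log E. \tag{6}$$

For $s\ge0$, let $k_a$ count the marked slots of $a$ with $\psi>s$, and put $T_s=\{a:k_a>0\}$. A constraint of $T_s$ has exactly $d_a-k_a$ free slots with $\psi\le s$. By (3), the number of free variables having an edge with $\psi>s$ is at least
$$|\partial_*T_s|-\sum_{a\in T_s}(d_a-k_a)\ \ge\ \sum_ak_a+\varepsilon|T_s|.$$
Integrating over $s$ gives
$$\Psi_v+|B|\log E\ge\Psi_c+\varepsilon\int_0^\infty|T_s|\,ds.$$

If $s<\log J$, fewer than $J$ labels have $\psi\le s$. Some nonzero linear form on $\mathbb F^J$ vanishes on all of them. The corresponding nonzero member of our space vanishes on the marked slots of every $a\notin T_s$, so its support lies in $T_s$. Thus $|T_s|>\delta M$, which proves (6).

We now bound the probability that such labels exist. Put $Q=|\mathbb F|^J+1$. There are at most $(E+1)^Q$ choices of $\pi$. There are at most $9^E$ ways to declare each slot and half-edge fixed, marked, or free and unmarked. After these choices, the labels counted in $\Psi_c$ and $\Psi_u$ determine all labels on both sides.

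If both sides have frequencies $\pi$, the random pairing joins equal labels with probability
$$\frac{\prod_y(E\pi(y))!}{E!}\le(E+1)^Qe^{-E\sum_y\pi(y)\psi(y)}\le(E+1)^Qe^{-\Psi_v-\Psi_u}.$$
Under (6), this is at most $(E+1)^Qe^{-\Gamma}e^{-\Psi_c-\Psi_u}$. The last factor is a product of probabilities $\pi$, one for each determining label. Its sum over those labels is at most one.

The total probability is therefore at most $(E+1)^{2Q}9^Ee^{-\Gamma}$. It tends to zero once $\varepsilon\delta\log J>K\log9$. ∎

Lemmas 3 and 4 with $B=\emptyset$ give $\dim\mathcal K<J$.

Call a set $Z$ of constraints *good* if every labelling balanced outside $\partial Z$ agrees, outside $Z$, with a member of $\mathcal K$. The next statement is related to the pinning arguments of [8].

**Lemma 5.** *For fixed $k$, a set of $k$ independent uniform constraints, chosen after $\sigma$, is good whp.*

*Proof.* Draw $n$ independent such sets, with $n$ fixed. Whp the balls of any fixed radius around their members are disjoint trees. Suppose $J$ of the sets, say $Z_1,\dots,Z_J$, are not good, and let $P^1,\dots,P^J$ be witnesses.

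A nontrivial combination $P=\sum_j\lambda_jP^j$ is balanced outside $B=\bigcup_j\partial Z_j$. Suppose its support $T$, possibly empty, has size at most $\delta M$. By Lemma 3, $|T|$ is bounded. By the same lemma applied to components, every connected component of $T$ touches $B$. Thus $T$ lies inside the trees.

In one tree, take a constraint $a\in T$ farthest from the root. If it is not the root, balance at its free children forces $P_a$ to vanish on at least $f_a-1\ge d_a$ slots. This is impossible. Hence $P=\sum_jR^j$, with $R^j$ supported in $Z_j$.

Choose $j$ with $\lambda_j\neq0$. In the identity
$$\lambda_jP^j-R^j=\sum_{i\ne j}(R^i-\lambda_iP^i),$$
the left side is balanced outside $\partial Z_j$ and the right side is balanced on $\partial Z_j$. So it belongs to $\mathcal K$, contrary to the choice of $P^j$.

Every nontrivial combination therefore has support larger than $\delta M$, which contradicts Lemma 4. Whp fewer than $J$ of the $n$ sets fail to be good. The failure probability for one set is thus at most $J/n+o(1)$, and $n$ is arbitrary. ∎

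### D. Switching removes the dependencies

*Proof of Theorem 2.* Fix $m$. For given slots, step 1 is an involution on simple pairings. Thus $G'$ has the law of $G$ and is independent of the slots.

Apply the preceding lemmas to $(G',\sigma)$, with kernel $\mathcal K$. Whp the set $Z$ of the $2m$ affected constraints is good, and their variable sets are disjoint. The exchanges then do take place.

Let $P$ belong to the left kernel of $H(G,\sigma)$. Its restriction outside $Z$ is a labelling of $G'$ balanced outside $\partial Z$. So it agrees there with some $P'\in\mathcal K$. Every free variable of $\partial Z$ has exactly one edge into $Z$ in each graph. By balance, $P$ and $P'$ give these two edges the same label.

Suppose both slots of an exchanged pair are free, and let $a$ contain one of them. Its demand is the same in both graphs. Since $P_a$ and $P'_a$ agree on the other $f_a-1\ge d_a$ free slots, they are equal. Consequently,

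$$P'\text{ has equal labels on every exchanged pair of free slots.} \tag{7}$$

Put $\rho=\min(\delta,\varepsilon)$. Consider a member of $\mathcal K$ whose most frequent label misses at least $\rho M$ free slots. A random pair of slots violates (7) for it with probability at least $(\rho/K)^2$. The probability that any such member satisfies (7) is at most

$$|\mathbb F|^J\big(1-\rho^2/K^2\big)^m. \tag{8}$$

Outside this event, $P'$ has one label $\lambda$ on all but fewer than $\rho M$ free slots. If there are odd degrees, some free variable of odd degree sees only $\lambda$, and so $\lambda=0$. In either case the constant labelling $\lambda$ belongs to $\mathcal K$. The support of $P'-\lambda$ is smaller than $\delta M$, so $P'=\lambda$ by Lemma 3.

It follows that $P$ labels every free edge of $G$ by $\lambda$. Changing one variable lowers (2) by at most one, so $f_a\ge d_a$ in $G$. Hence every $P_a$ is the constant $\lambda$. The only possible dependency is therefore the sum of all parity rows, when all degrees are even, and step 3 removes it.

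The algorithm thus fails with probability at most (8) plus $o(1)$. Run it for $m=1,\dots,\lceil\log N\rceil$. The bound applies for every fixed $m$, so some run succeeds whp. ∎

## IV. The phase diagram

**Isolated solutions.** We first check that isolation holds for all solutions, including atypical ones. The argument is the stopping-set estimate of coding theory [11].

**Proposition 6.** *In the regular ensemble, whp distinct solutions differ in at least $\delta N$ variables, for some $\delta>0$. In the Poissonian ensemble with $(K-1)q_2<1$, whp any two solutions differ in fewer than $\omega$ or more than $\delta N$ variables, for any given $\omega\to\infty$.*

*Proof.* Let $U$ be the set on which two solutions differ. No constraint contains exactly one variable of $U$.

In the regular case, the set $T$ of constraints meeting $U$ satisfies $|T|\le L|U|/2$. Hence $\mathrm{ex}(T)\ge(L-1)|U|\ge4|T|/3$. By Lemma 1, $T$ has linear size, and so does $U$.

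In the Poissonian case, let $N_2$ count the variables of degree two. For $0<x,y\le1$, the expected number of such sets $U$ with $s$ edges is at most
$$\binom Es^{-1}(xy)^{-s}\exp\Big[N_2x^2+Nx^3+M\tbinom K2y^2+M2^Ky^3\Big].$$
Take $x^2=s/(2N_2)$ and $y^2=s/((K-1)E)$. By (5), this is at most
$$e\sqrt s\,\big[(K-1)q_2+o(1)\big]^{s/2}e^{O(s\sqrt{s/E})}.$$
The sum over $\omega\le s\le\delta'E$ tends to zero for small $\delta'$. A set with more than $\delta'E$ edges has linear size, because $\sum_il_i^2=O(N)$. ∎

The condition $(K-1)q_2<1$ holds above $c=(1+o(1))\log K$. This range lies in the clustered phase of [1], since to first order a small noise propagates only through variables of degree two.

**The unsatisfiable phase.** For odd $K\ge5$, let $A^{(K)}=0101\dots0100$ allow every odd sum except $K$. Thus $A^{(5)}$ is 1-or-3-in-5 SAT. These problems are NP-complete by Schaefer's theorem [1, 12].

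**Proposition 7.** *If $\bar l>K$, whp $A^{(K)}$ has no solution.*

*Proof.* Fix an assignment whose ones occupy a fraction $p$ of the half-edges. The slot values are independent Bernoulli$(p)$ variables conditioned on their sum, an event of probability at least $1/(E+1)$. Without conditioning, a constraint is satisfied with probability
$$\tfrac12\big(1+(2p-1)^K\big)-p^K\le\tfrac12 .$$
The expected number of solutions is at most $(E+1)2^{N-M}$. ∎

**The easy phase.** The following are our main results.

**Theorem 8.** *For all sufficiently large odd $K$, the problem $A^{(K)}$ is easy in both ensembles whenever $\bar l\le K-\log K-2$.*

**Theorem 9.** *Let a locked word have a window of width $W$. The regular ensemble is easy in each of the following cases:*

*(a) $L<W$ and $K\ge K_0(L)$;*

*(b) $K$ is arbitrary, and either $5L\le W+3$ or $L\le W-C\sqrt W$, where $C$ is an absolute constant;*

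*(c) the problem is 1-or-3-in-5 SAT and $L=3$.*

For large $K$, part (a) covers every word containing $101$ at $L=3$. Its condition $L<W$ is exact for this method. If $L\ge W$, then (2) gives $\sum_af_a/L\le\sum_ad_a$, so (3) fails for the set of all constraints.

For the Poissonian ensemble, define $c_*\ge W$ by

$$c_*-W-W\log(c_*/W)=\log(K/W). \tag{9}$$

**Theorem 10.** *For every $0<\eta<1$ and $K\ge K_0(\eta)$, a locked word with a window of width $W\ge\eta\log K$ is easy whenever $c\le(1-\eta)c_*$. In particular, a fraction $1-o_K(1)$ of all locked words are easy for every $c\le4.8\log K$.*

Theorem 10 and the square-root bound in Theorem 9(b) use the recent algorithm of [14]. Like that algorithm, they count time in the unit-cost real-RAM model. The other results do not depend on it.

## V. Algorithms

By Theorem 2, it suffices to construct expanding assignments. Where $K$ is large below, we have $\bar l\le K$, and whp $\sum_il_i^2\le2K^2M$. By Cauchy–Schwarz, every set $X$ of constraints then satisfies

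$$\sum_{i\in\partial X}l_i\le\big(2K^3|X|M\big)^{1/2}. \tag{10}$$

Also, if $f_a-d_a\ge2$ for all $a$, Lemma 1 gives

$$|\partial_*T|\ge\sum_{a\in T}f_a-\mathrm{ex}(T)\ge\sum_{a\in T}d_a+\tfrac12|T|\qquad(t\le K^{-10}). \tag{11}$$

### A. Close to the satisfiability threshold

*Proof of Theorem 8.* Here $\alpha=0$ and $\beta=1$. Fix each variable to zero independently with probability $p=\log K/K$. Then free all variables of every constraint that received more than $K/2$ zeros. Now $f_a\ge K/2$ and $d_a\le2$ for all $a$. The odd-degree requirement holds whp.

A constraint receives no zero with probability at most $1/K$. It receives more than $K/2$ with probability at most $e^{-K}$. By Chebyshev's inequality and (10), whp
$$D:=\sum_a(d_a-1)\le1.1M/K .$$

Sets with $t\le K^{-10}$ are covered by (11), so assume $t>K^{-10}$. If $\bar l\le K/8$, variables of degree above $K/7$ carry only $e^{-\Omega(K)}M$ edges. Counting edges gives $|\partial_*T|\ge3|T|$, which implies (3).

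We may therefore assume $\bar l>K/8$. Then $N\le8M$, and variables with degree outside $[K/10,2K]$ carry $e^{-\Omega(K)}M$ edges.

*Sets with $t\le1/100$.* If $|\partial_*T|\le3|T|$, some set of $3|T|$ variables receives at least half the edges of $T$. Such a set has at most $7tE$ half-edges. For a given choice of both sets, the probability is at most
$$2^{K|T|}(7t)^{K|T|/2}\le0.28^{K|T|/2}.$$
There are only $K^{O(|T|)}$ choices, so whp this never happens.

*Sets with $t>1/100$.* Put $z=\lceil(M-|T|)/2+M/(10K)\rceil$. A given set of $z$ variables of degree at least $K/10$ avoids $T$ with probability at most $e^{-Kz/1000}$. There are $K^{O(z)}$ choices for this set and for the complement of $T$. Hence whp every such $T$ has $|\partial T|\ge N-z-e^{-\Omega(K)}M$.

At most $pN+o(N)$ variables are fixed, and
$$(1-p)N=\frac{K-\log K}{\bar l}\,M\ge\Big(1+\frac2K\Big)M .$$
It follows that
$$|\partial_*T|-\sum_{a\in T}d_a\ge(1-p)N-z-|T|-D-e^{-\Omega(K)}M-o(M)\ge\frac M{2K}.\qquad∎$$

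### B. Long windows

We need to select variables so that each constraint receives nearly a prescribed share. Suppose each candidate variable lies in at most $\Delta$ of the constraints considered, and let $\rho\in[0,1]$. The *error* at a constraint is the difference between its number of selected variables and $\rho$ times its number of candidates. We use three polynomial-time rounding results.

- **(R1)** All errors can be made smaller than $\Delta$ in absolute value (Beck and Fiala [13]).
- **(R2)** All errors can be made $O(\sqrt\Delta)$. Guo, Fang and Lu [14] find a two-colouring with imbalance $O(\sqrt\Delta)$ on every set. The standard reduction [15] applies this to successive binary digits of $\rho$, taken to precision $1/K$.
- **(R3)** A randomized selection has all errors at most $2\Delta$, selects each candidate with probability $\rho$, and satisfies Bernstein's inequality up to an absolute constant in the exponent (Bansal [16]). In particular, if $\rho\le1/2$, it leaves at least a quarter of any given set $U$ unselected, except with probability $e^{-\Omega(|U|)}$.

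*Proof of Theorem 9(b).* Suppose errors can be kept below an integer $R\ge2$, and $W\ge L+4R-3$. Select the free variables with density $(L+R)/K$. Then $L+1\le f_a\le L+2R-1$.

Each constraint has at least $\alpha+\beta+2R-2$ remaining variables. Among these, select the ones with density $(\alpha+R-1)/(\alpha+\beta+2R-2)$, and set the rest to zero. Every constraint gets at least $\alpha$ ones and $\beta$ zeros.

Thus $d_a=1$ and $|\partial_*T|\ge(L+1)|T|/L$. Use $R=L$ from (R1), or $R=O(\sqrt L)$ from (R2). ∎

For large $K$, a few constraints may be ignored during the construction.

**Lemma 11.** *Let $K$ be large and $\bar l\le K$. Whp the following holds for every partial assignment and every set $X$ of at most $K^{-30}M$ constraints. Suppose $d_a=1$ and $f_a\ge3$ outside $X$, and $|\partial_*T|\ge(1+1/K)|T|$ for all $T$ disjoint from $X$. Then freeing $\partial X$ gives (3) with $\varepsilon=1/(2K)$.*

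*Proof.* By (2), afterwards $f_a-d_a\ge2$ everywhere, so (11) handles $t\le K^{-10}$. By (10), the new demands satisfy $\sum_a(d_a-1)\le K^{-13}M$. For larger $T$, therefore,
$$|\partial_*T|-\sum_{a\in T}d_a\ge(1+1/K)(|T|-|X|)-|T|-K^{-13}M\ge\frac{|T|}{2K}.\qquad∎$$

*Proof of Theorem 10.* Put $\phi(x)=x-1-\log x$ and $x_*=c_*/W$. By (9), $\phi(x_*)\le1/\eta$, so $c=O_\eta(W)$. Equation (9) also gives $c_*\le(1+o(1))K$, so $\bar l\le K$.

Choose $\zeta>0$ small in terms of $\eta$. Call a variable *light* if its degree is at most $(1-3\zeta)W$. Let $\kappa$ be the mean number of light variables in a constraint. Then
$$\kappa\ge K\Pr\big(\mathrm{Po}(c)\le(1-3\zeta)W-2\big).$$

If $x_*\le1+\eta/2$, then $c\le(1-\eta/2)W$, and $\kappa=(1-o_K(1))K$.

Otherwise, $c\le xW$ with $x=x_*-\eta/2\ge1$. Convexity gives $\phi(x)\le\phi(x_*)-2\gamma$, where $2\gamma=\phi(1+\eta/2)$. Monotonicity in $c$ and Stirling's formula give
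$$\kappa\ge Ke^{-W(\phi(x)+O_\eta(\zeta))-O(\log W)}\ge We^{\gamma W}.$$
In both cases $\kappa\ge(1-\zeta)W$ and $\kappa/\log K\to\infty$.

Let $X$ consist of the constraints whose number of light variables is outside $(1\pm\zeta/4)\kappa$, or which contain a variable of degree above $C_1W$. For large $C_1=C_1(\eta)$, Chernoff's and Chebyshev's inequalities give $|X|\le K^{-30}M$ whp. On the other constraints, (R2) has error $O_\eta(\sqrt W)$.

Select the free variables among the light ones, with density $(1-2\zeta)W/\kappa$. Outside $X$,
$$(1-\tfrac52\zeta)W\le f_a\le(1-\zeta)W .$$
Among all remaining variables, select the ones with density $(\alpha+\zeta W/2)/(\alpha+\beta+\zeta W)$, and set the rest to zero. Then $d_a=1$ outside $X$.

All free variables are light, so edge counting gives the remaining hypothesis of Lemma 11. That lemma frees all variables of degree above $C_1W$, and linearly many of them have odd degree. This proves the first claim.

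Now take a uniform locked word and cut it into blocks of $W+1$ letters. Given the rest of the word, a block has $O(\varphi^W)$ equally likely values, where $\varphi$ is the golden ratio. One of them is $0101\dots010$. Since $2.07\log\varphi<1$, a window with $W\sim2.07\log K$ exists with probability $1-o_K(1)$. Finally, $\phi(4.8/2.07)<0.48<1/2.07$, so the first claim covers $c\le4.8\log K$. ∎

### C. Short windows

*Proof of Theorem 9(a).* Shorten the window so that $W\le L+2$. By exchanging zeros and ones, assume $\alpha\le K/2$. Constants in this proof depend only on $L$. We fill prescribed targets greedily and finish with reserves, as is common in hypergraph matching.

Fix disjoint sets $R_1,\dots,R_{64}$ of $\lfloor\gamma M\rfloor$ constraints each, with union $R$. Choose $\gamma>0$ so that $(1+LW)|R|\le M/2$. Every constraint has a target of $\alpha$ ones. Its target number of free variables is $W-1$ in $R$, and $W$ elsewhere.

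Select ones by (R3) with density $(\alpha-2L)_+/K$, and set all other variables to zero. Then $\alpha-4L\le n_1(a)\le\alpha$. Later steps change only $O(1)$ variables per constraint.

Put $\xi=\gamma^{L-1}/20$. Choose $\gamma_1$ small in terms of $\xi$, and then $\gamma_2$ small in terms of $\gamma_1$. For large $K$ we have three properties whp.

**(i)** *For any sets $Y,Y'$ of at least $\gamma_2M$ constraints, $\Omega(KM)$ zero variables have one edge in $Y$ and all others in $Y'$.*

For a given pair, Azuma's inequality for the pairing and (R3) bound the failure probability by $e^{-\Omega(KM)}$. There are at most $4^M$ pairs.

**(ii)** *All but $e^{-\Omega(K)}M$ constraints contain, for each $j$, at least $2\xi K$ zero variables whose other constraints lie in $R_j$.*

Before rounding, the relevant count is asymptotically $\mathrm{Bin}(K,\gamma^{L-1})$. By Chernoff's and Chebyshev's inequalities, it is at least $10\xi K$ for all but $e^{-\Omega(K)}M$ constraints. By (R3) and Markov's inequality, the rounding then gives (ii) with probability at least $1/2$. We repeat it, at most $\log N$ times, until it does.

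**(iii)** *If $K^{-40}M\le|Y|\le\gamma_1M$, fewer than $|Y|/\sqrt K$ constraints contain $\xi K$ variables that have another edge in $Y$.*

Otherwise take a set $Y'$ of $\lceil|Y|/\sqrt K\rceil$ such constraints. At least $j=\lceil\xi K|Y'|/L\rceil$ variables have one edge in $Y'$ and another in $Y$. The probability of this is at most
$$\binom Nj\Big(\frac{4L^2|Y||Y'|}{M^2}\Big)^j\le\Big(\frac{4eL^2|Y|}{\xi M}\Big)^j .$$
Since $j\ge\xi\sqrt K|Y|/L$, this beats the at most $(eM/|Y|)^{2|Y|}$ choices of the two sets.

Now perform three greedy passes, never exceeding a target:

1. Turn zeros into ones.
2. Free zeros that have exactly one constraint in $R$.
3. Free zeros that have no constraint in $R$.

During the second pass, at least $M/2$ constraints outside $R$ stay below their target of free variables. Applying (i) to each pass shows that at most $3\gamma_2M$ constraints remain below some target.

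Next perform rounds $j=1,\dots,64$. In round $j$, a deficient constraint may change one of its zeros into a one or a free variable, as needed. The other $L-1$ constraints of that variable must be unused members of $R_j$. They then become used, and their extra unit does not count toward their own targets. Continue until no such change is possible.

If $n$ constraints are deficient before a round, $O(n)$ constraints become used, and this is at most $\gamma_1M$. A constraint that stays deficient is either an exception in (ii), or has $\xi K$ variables with another edge in the used set. Apply (iii), enlarging the used set if necessary. At most $O(n/\sqrt K)+K^{-40}M$ constraints remain deficient. After 64 rounds, their set $X$ has size at most $K^{-30}M$.

Outside $X$, the pair $(n_1(a),f_a)$ is $(\alpha,W)$, $(\alpha,W-1)$ or $(\alpha+1,W-1)$. Hence $d_a=1$ and $f_a\ge3$. Each free variable belongs to a constraint that is in $X$ or has $f_a=W$. Since $L\le W-1$, each free variable $i$ satisfies
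$$\sum_{a\ni i,\ a\notin X}\frac1{f_a}\le\frac{L-1}{W-1}+\frac1W\le1-\frac1{W^2}.$$
Summing over $i\in\partial_*T$ gives $|T|\le(1-W^{-2})|\partial_*T|$ for $T$ disjoint from $X$. Lemma 11 applies. ∎

### D. 1-or-3-in-5 SAT

*Proof of Theorem 9(c).* Give the variables independent uniform times in $[0,1]$. At its time, fix a variable to zero if none of its three constraints already contains a zero. In the end, a constraint has $(f_a,d_a)=(4,1)$ if it contains a zero, and $(5,2)$ otherwise.

Let $u$ be the fraction of the second kind. Dependence in this process travels along paths of decreasing times, whose probabilities decay factorially. So $u$ converges in probability to its value on the regular tree [17].

On the tree, remove one constraint of a variable, and let $v(\tau)$ be the probability that the variable is still free at time $\tau$. Its other two constraints lead to eight independent branches, so $v'=-v^8$ and $v(0)=1$. Hence $u\to v(1)^5=8^{-5/7}<0.23$.

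Let $D_T\le uM$ count the constraints of demand two in $T$. For $t\ge1/2$, edge counting gives
$$|\partial_*T|-|T|-D_T\ge\frac{4|T|+D_T}3-|T|-D_T=\frac{|T|-2D_T}3\ge0.01M .$$

For $t\le1/2$, at most $|T|-D_T$ variables of $\partial T$ are fixed. It therefore suffices to show $|\partial T|\ge(2+\varepsilon)|T|$. Lemma 1 gives this for $t\le\delta$.

For $\delta\le t\le1/2$, use (4) with $z=2|T|$, $x=5$ and $y=p/(215(1-p))$, where $p=6t/5$. The exponential rate, per constraint, of the expected number of sets with $|\partial T|\le z$ is at most
$$-4h(t)+\tfrac53h(6t/5)+t\log\frac{215^2}{5^5}\ \le\ -2h(t)+t\log14.8\ \le\ t\log\frac{14.8}{16}<0 .$$
Here we used $h(6t/5)\le\frac65h(t)$ and $h(t)\ge2t\log2$, both consequences of concavity. By continuity, the rate stays negative on $[\delta,1/2]$ when $2$ is replaced by $2+\varepsilon$ with $\varepsilon$ small. ∎

## VI. Conclusion

Isolation of all solutions does not make a random locked problem hard, even when the problem is NP-complete. For the family $A^{(K)}$, any hard satisfiable region lies within $\log K+2$ of average degree $K$. For almost all locked words of large arity, the easy phase extends to at least $4.8$ times the clustering threshold. Words with long alternating subwords should therefore be avoided as benchmarks.

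Several questions remain. Our Poissonian results need large $K$, and they do not improve the experimental value of [7] for $K=5$. The regular ensemble with $L\ge W$ is beyond the present method; its smallest nonlinear case is 1-or-3-in-5 SAT at $L=4$. Words without $101$, such as $r$-in-$K$ SAT, have no window. They remain the natural candidates for the hardness proposed in [1].
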